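# The sharp last-iterate rate of cyclic projections

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the worst-case rate of the last iterate of the method of cyclic projections onto $m$ closed convex sets in a Hilbert space. Suppose the starting point is within distance one of the intersection. After $k$ cycles, the worst-case increment has order $\min\{1,m/k\}$, and the worst-case squared distance to the sets has order $\min\{1,m^2/k\}$. For $m\ge3$, the best previous bounds on both quantities decayed like $k^{-1/2}$. Our lower bounds use subspaces, so they also close a factor-$m$ gap in the worst-case forgetting of cyclic continual linear regression.

The upper bounds follow from a general theorem on compositions of proximal or gradient steps, proved by tracking distances between iterates. The same theorem gives the optimal exponent in Bauschke's zero displacement theorem. It also removes the horizon-dependent logarithms from last-iterate bounds for incremental methods.

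## 1. Introduction

Let $X$ be a real Hilbert space. Let $C_1,\dots,C_m\subseteq X$, with $m\ge2$, be nonempty closed convex sets. The method of cyclic projections is

$$x_{k+1}=Tx_k,\qquad T=P_{C_m}\circ\cdots\circ P_{C_1}.$$

Thus $k$ counts full cycles. If $C=\bigcap_i C_i\ne\emptyset$, the iterates converge weakly [1], but they need not converge in norm [2]. Rates valid for all instances are therefore stated for the increment and for the distances to the individual sets. We write

$$w_k=\|x_{k+1}-x_k\|,\qquad D(x)=\sum_{i=1}^m d(x,C_i)^2 .$$

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants only.

### 1.1 Best previous results

**Convex sets.** For $m\ge3$, the best general rates I know are those of Reich and Zalas [3, Theorem 3.2]:

$$w_k=o(k^{-1/2}),\qquad \max_i d(x_k,C_i)=o(k^{-1/4}).$$

See also Evron et al. [4, Proposition 4.13] for a nonasymptotic bound.

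**Subspaces.** For linear subspaces the exponents double. Badea and Seifert [5] proved $w_k=o(1/k)$, and Reich and Zalas [3] deduced $\max_i d(x_k,C_i)=o(k^{-1/2})$. These results rest on the numerical range of the linear operator $T$ [5, 6], and that argument is unavailable for convex sets.

**Dependence on $m$.** This was unknown even for subspaces. In that case the worst-case value of $D(x_k)/m$ is the worst-case *forgetting* in cyclic continual linear regression. Evron et al. [7] proved a lower bound of order $m/k$ for $k\ge m$. Swartworth et al. [8] proved an upper bound of order $m^2/k$.

**Sets that need not intersect.** Bauschke [9] proved that $w_k\to0$ always, which settled the zero displacement conjecture. Kohlenbach [10] extracted an explicit polynomial rate from that proof.

**Incremental methods.** For constant step sizes, the last-iterate bounds of Cai and Diakonikolas [11] and of Liu and Zhou [12] exceed the averaged-iterate bounds by powers of $\log k$.

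### 1.2 New results

**Theorem 1 (cyclic projections).** Let $m\ge2$ and $k\ge1$.

**(a)** If $C\neq\emptyset$ and $R=d(x_0,C)$, then

$$w_k\le \frac{328(m+2)R}{k},\qquad \max_i d(x_k,C_i)^2\le\frac{656\,m(m+2)R^2}{k}.$$

For each fixed instance, moreover, $w_k=o(1/k)$ and $\max_i d(x_k,C_i)=o(k^{-1/2})$.

**(b)** Taking suprema over all instances with $d(x_0,C)\le1$,

$$\sup w_k\asymp\min\Big\{1,\frac mk\Big\},\qquad 
\sup\frac{D(x_k)}m\asymp\sup\max_i d(x_k,C_i)^2\asymp\min\Big\{1,\frac{m^2}{k}\Big\}.$$

The lower bounds hold for linear subspaces of a space of dimension $O(m)$.

**(c)** Without any assumption on the intersection,

$$w_k\le 26\sqrt{\frac{(m+2)D(x_0)}{k}} .$$

The exponent of $k$ in this uniform bound is optimal. If $T$ has a fixed point, the first bound in (a) holds with $R=d(x_0,\operatorname{Fix}T)$.

The upper bounds come from a more general statement. For $0<\ell\le1$, call a map an *$\ell$-step* if it equals $I-\nabla\phi$, where $\phi:X\to\mathbb R$ is convex and has an $\ell$-Lipschitz gradient. Every proximal map is a $1$-step, with $\phi$ the Moreau envelope. In particular, $P_{C_i}$ is a $1$-step with $\phi=\frac12d(\cdot,C_i)^2$. See [13] for these standard facts.

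**Theorem 2 (compositions).** Let $T=T_m\circ\cdots\circ T_1$, where $T_i$ is an $\ell_i$-step, and put $\kappa=2+\sum_i\ell_i$. Let $x_{k+1}=Tx_k$. Suppose that $a,b\ge0$ satisfy

$$\|x_h-x_0\|\le a+b\sqrt h\qquad\text{for all integers }h\ge1 .$$

Then, for all $k\ge1$,

$$w_k\le 164\,\frac{\kappa a}{k}+26\,b\sqrt{\frac\kappa k}.$$

In particular, $w_k\le328\,\kappa\,\|x_0-z\|/k$ for every fixed point $z$ of $T$.

For linear operators, a bound of this last form is known as the Ritt property. Firm nonexpansiveness alone does not give it. On $\mathbb C$, the map $x\mapsto\frac12(1+e^{2\mathrm i\theta})x$ with $\theta=k^{-1/2}$ and $x_0=1$ has $w_k\asymp k^{-1/2}$.

For the last result, let $F=\frac1m\sum_i f_i$ with each $f_i:X\to\mathbb R$ convex. Let $x^*$ minimize $F$, and put $R=\|x_0-x^*\|$. The incremental gradient method uses $T_i=I-\eta\nabla f_i$. The incremental proximal method uses $T_i=\operatorname{prox}_{\eta f_i}$.

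**Theorem 3 (incremental methods).** Let $k\ge1$.

**(a)** Suppose that each $\nabla f_i$ is $L$-Lipschitz and $0<\eta\le 1/(2mL)$. Put $\nu=\frac1m\sum_{i}\|\sum_{j\ge i}\nabla f_j(x^*)\|^2$. Both methods satisfy

$$F(x_k)-F(x^*)\lesssim \frac{R^2}{\eta mk}+\eta^2L\nu .$$

**(b)** Suppose that each $f_i$ is $B$-Lipschitz. For every $\eta>0$, the incremental proximal method satisfies

$$F(x_k)-F(x^*)\lesssim\frac{R^2}{\eta mk}+\eta mB^2\log(2m).$$

With $\sigma^2=\frac1m\sum_i\|\nabla f_i(x^*)\|^2$ we have $\nu\le m^2\sigma^2$. A tuned constant step in (a) therefore gives the rate $LR^2/k+(L\sigma^2R^4/k^2)^{1/3}$. This equals the averaged-iterate rate of [14], with no logarithm. A tuned step in (b) gives $BR\sqrt{\log(2m)/k}$.

### 1.3 The idea

In related work, Zamani and Glineur [15] analyze the last iterate of the subgradient method by tracking its distance to a *moving reference point* built from the iterates. They choose that point so that all unwanted function values cancel. Shamir and Zhang [16] had earlier used past iterates as reference points.

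A cycle of projections need not be a gradient step for any function. We compare the three iterates $x_k,x_{k+h},x_{k+2h}$ with one another. The values of each $\phi_i$ cancel around this triangle (Section 2). The remaining errors are decreases of squared distances, so they telescope in $k$. Doubling $h$ repeatedly then compares a single increment with a long displacement (Section 3). In Section 6 we combine the result with Zamani and Glineur's convex-combination reference points.

## 2. A three-point inequality

For a map $T:X\to X$, define $G=I-T$ and

$$\Delta(x,y)=\|x-y\|^2-\|Tx-Ty\|^2,\qquad S(x,y)=\|x-Ty\|^2-\|Tx-y\|^2 .$$

The function $\Delta$ is symmetric and $S$ is antisymmetric.

**Lemma 4.** Let $T$ and $\kappa$ be as in Theorem 2. For all $x,y,z\in X$,

$$\|Gx-Gy\|^2\le\kappa\,\Delta(x,y),\tag{1}$$

$$|S(x,y)+S(y,z)+S(z,x)|\le\kappa\,\big(\Delta(x,y)+\Delta(y,z)+\Delta(z,x)\big).\tag{2}$$

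Inequality (2) is related to the classical notion of an angle-bounded operator [17].

*Proof.* For any map $T$, expanding the squares gives

$$S(x,y)=2\langle Gx+Gy,x-y\rangle+\|Gy\|^2-\|Gx\|^2 .$$

So the cyclic sum in (2) equals $2\Omega$, where

$$\Omega=\sum_{\rm cyc}\langle Gx+Gy,x-y\rangle=\langle Gx-Gy,z-y\rangle-\langle Gz-Gy,x-y\rangle .\tag{3}$$

Here $\sum_{\rm cyc}$ runs over the pairs $(x,y),(y,z),(z,x)$.

*One step.* Suppose $T=I-\nabla\phi$ is an $\ell$-step, and put $p=Gx-Gy$. The Baillon–Haddad inequality [17] states that $\|p\|^2\le\ell\langle p,x-y\rangle$. Since $\ell\le1$,

$$\Delta(x,y)=2\langle p,x-y\rangle-\|p\|^2\ \ge\ \langle p,x-y\rangle\ \ge\ \|p\|^2/\ell .\tag{4}$$

Convexity gives $\langle Gy,x-y\rangle\le\phi(x)-\phi(y)\le\langle Gx,x-y\rangle$. Therefore

$$\big|\langle Gx+Gy,x-y\rangle-2(\phi(x)-\phi(y))\big|\le\langle p,x-y\rangle\le\Delta(x,y).$$

Summing around the triangle cancels the function values and leaves

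$$|\Omega|\le\sum_{\rm cyc}\Delta(x,y).\tag{5}$$

*Compositions.* Put $x^0=x$ and $x^i=T_ix^{i-1}$, and define $y^i,z^i$ in the same way. With $G_i=I-T_i$, let

$$p_i=G_ix^{i-1}-G_iy^{i-1},\qquad q_i=G_iz^{i-1}-G_iy^{i-1}.$$

Then $Gx-Gy=\sum_ip_i$ and $Gz-Gy=\sum_iq_i$. If $\Delta_i$ denotes the function $\Delta$ for $T_i$, then $\Delta(x,y)=\sum_i\Delta_i(x^{i-1},y^{i-1})$.

Put $\Lambda=\sum_i\ell_i$. By (4) and Cauchy–Schwarz,

$$\Big(\sum_i\|p_i\|\Big)^2\le\Lambda\,\Delta(x,y),\qquad\Big(\sum_i\|q_i\|\Big)^2\le\Lambda\,\Delta(y,z).\tag{6}$$

This proves (1).

Let $\Omega_i$ be the quantity (3) for $T_i$ at $(x^{i-1},y^{i-1},z^{i-1})$. We have

$$x^{i-1}-y^{i-1}=x-y-\sum_{j<i}p_j,\qquad z^{i-1}-y^{i-1}=z-y-\sum_{j<i}q_j .$$

Hence

$$\Omega=\sum_i\Omega_i+\sum_{j<i}\big(\langle p_i,q_j\rangle-\langle q_i,p_j\rangle\big).$$

By (5), the first sum is at most $\sum_{\rm cyc}\Delta(x,y)$ in absolute value. By (6), the absolute value of the second is at most

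$$\Big(\sum_i\|p_i\|\Big)\Big(\sum_i\|q_i\|\Big)\le\frac\Lambda2\big(\Delta(x,y)+\Delta(y,z)\big).$$

Thus $2|\Omega|\le(2+\Lambda)\sum_{\rm cyc}\Delta(x,y)$, which is (2). ∎

## 3. Proof of Theorem 2

By (1), $\Delta\ge0$, so $T$ is nonexpansive. For each fixed $h$, the distance $\|x_{k+h}-x_k\|$ is therefore nonincreasing in $k$. In particular, $w_k$ is nonincreasing.

**Lemma 5.** For integers $K\ge0$ and $N\ge1$, and every $H\in\{1,2,4,\dots\}$,

$$w_{K+N}^2\le\frac{5\kappa H}{4N}\,w_K^2+w_K\,\frac{\|x_H-x_0\|}{H}.\tag{7}$$

*Proof.* Put

$$s_k(h)=S(x_k,x_{k+h}),\qquad\Sigma(h)=\sum_{k=K}^{K+N-1}s_k(h).$$

Factoring the difference of squares gives

$$S(x,y)=\big\langle(x-y)+(Tx-Ty),\,Gx+Gy\big\rangle .$$

For $k\ge K$ it follows that

$$|s_k(h)|\le4w_K\|x_{k+h}-x_k\|\le4w_K\min\{hw_K,\ \|x_h-x_0\|\}.\tag{8}$$

*Lag one.* By the parallelogram law and (1),

$$\begin{aligned}
s_k(1)=\|Gx_k+Gx_{k+1}\|^2&=2w_k^2+2w_{k+1}^2-\|Gx_k-Gx_{k+1}\|^2\\
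&\ge4w_{k+1}^2-\kappa\,(w_k^2-w_{k+1}^2).
\end{aligned}$$

Summing over $K\le k<K+N$ gives

$$\Sigma(1)\ge4Nw_{K+N}^2-\kappa w_K^2.\tag{9}$$

*Doubling the lag.* Apply (2) to $(x_k,x_{k+h},x_{k+2h})$:

$$s_k(h)+s_{k+h}(h)-s_k(2h)\le\kappa\big[\Delta(x_k,x_{k+h})+\Delta(x_{k+h},x_{k+2h})+\Delta(x_k,x_{k+2h})\big].$$

Sum over $K\le k<K+N$. Each term on the right telescopes, so the right side sums to at most

$$\kappa\big[\|x_K-x_{K+h}\|^2+\|x_{K+h}-x_{K+2h}\|^2+\|x_K-x_{K+2h}\|^2\big]\le6\kappa h^2w_K^2 .$$

On the left, (8) gives

$$\sum_{k=K}^{K+N-1}s_{k+h}(h)=\Sigma(h)+\sum_{k=K+N}^{K+N+h-1}s_k(h)-\sum_{k=K}^{K+h-1}s_k(h)\ \ge\ \Sigma(h)-8h^2w_K^2 .$$

Therefore $2\Sigma(h)-\Sigma(2h)\le(6\kappa+8)h^2w_K^2$. Dividing by $2h$ and using $\kappa\ge2$, we get

$$\frac{\Sigma(h)}h-\frac{\Sigma(2h)}{2h}\le5\kappa h\,w_K^2 .$$

Sum this over the powers of two $h<H$, and bound $\Sigma(H)$ by (8):

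$$\Sigma(1)\le5\kappa(H-1)w_K^2+4Nw_K\frac{\|x_H-x_0\|}{H}.$$

Together with (9), this proves (7). ∎

*Proof of Theorem 2.* For $t>0$ let $\psi(t)=a/t+b/\sqrt t$. This function is nonincreasing, and it satisfies $\psi(t)\le2\psi(2t)$ and $\|x_h-x_0\|/h\le\psi(h)$.

Let $M=\lceil20\kappa\rceil$, so that $M\le20.5\,\kappa$. Put $k_j=2^jM$. We claim that

$$w_{k_j}\le4\psi(2^j)\qquad\text{for all }j\ge0 .$$

For $j=0$ we have $w_M\le w_0\le\psi(1)$.

Assume the claim for $j$, and put $\beta=\psi(2^{j+1})$. Then $w_{k_j}\le8\beta$. Lemma 5 with $K=N=k_j$ and $H=2^{j+1}$ gives

$$w_{k_{j+1}}^2\le\tfrac18w_{k_j}^2+\beta\,w_{k_j}\le16\beta^2 .$$

This proves the claim.

If $k_j\le k<k_{j+1}$, then $w_k\le4\psi(2^j)\le4\psi(k/(2M))$. If $1\le k<M$, the same bound follows from $w_k\le\psi(1)$. Hence

$$w_k\le\frac{8Ma}k+4b\sqrt{\frac{2M}k}\le164\frac{\kappa a}k+26\,b\sqrt{\frac\kappa k}.$$

Finally, if $Tz=z$, nonexpansiveness allows $a=2\|x_0-z\|$ and $b=0$. ∎

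## 4. Upper bounds in Theorem 1

For projections, $\kappa=m+2$. The bounds $w_k\le328(m+2)R/k$ in (a) and (c) follow directly from Theorem 2.

**Distances to the sets.** Let $z=P_Cx_0$. Let $x_k=x_k^0,x_k^1,\dots,x_k^m=x_{k+1}$ be the points of one cycle. Since $z\in C_i$,

$$\|x_k^i-x_k^{i-1}\|^2\le\|x_k^{i-1}-z\|^2-\|x_k^i-z\|^2 .$$

Also $x_k^i\in C_i$. By Cauchy–Schwarz,

$$\max_i d(x_k,C_i)^2\le m\sum_{i=1}^m\|x_k^i-x_k^{i-1}\|^2\le m\big(\|x_k-z\|^2-\|x_{k+1}-z\|^2\big).\tag{10}$$

For any point $z$, convexity of the squared norm gives

$$\|x_k-z\|^2-\|x_{k+1}-z\|^2\le2\|x_k-z\|\,w_k.\tag{11}$$

Here $\|x_k-z\|\le R$, so (10) is at most $2mRw_k$. This proves the second bound in (a).

**Arbitrary sets.** The function $\phi=\frac12d(\cdot,C_i)^2$ is convex and satisfies $\|\nabla\phi\|^2=2\phi$. For all $x,z\in X$, therefore,

$$\|P_{C_i}x-z\|^2\le\|x-z\|^2-2\big(\phi(x)-\phi(z)\big)+2\phi(x)=\|x-z\|^2+d(z,C_i)^2 .$$

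Take $z=x_0$ and sum over $h$ cycles. This gives $\|x_h-x_0\|^2\le hD(x_0)$. Theorem 2 with $a=0$ and $b=\sqrt{D(x_0)}$ proves the bound in (c).

**The little-$o$ statements.** Suppose $C\ne\emptyset$. By (10), $\sum_jD(x_j)\le m^2R^2$. Restarting (c) at $x_j$ gives

$$(k-j)\,w_k^2\le676(m+2)D(x_j)\qquad(j<k).$$

Summing over $\lfloor k/2\rfloor\le j<k$ yields

$$\frac{k^2w_k^2}{8}\le676(m+2)\sum_{j\ge\lfloor k/2\rfloor}D(x_j)\longrightarrow0 .$$

So $w_k=o(1/k)$. By (10) and (11), $\max_i d(x_k,C_i)^2=o(1/k)$.

For the upper bounds in (b), combine (a) with the trivial estimates $w_k\le2R$ and $d(x_k,C_i)\le R$. ∎

## 5. Lower bounds in Theorem 1

In this section all sets are linear subspaces and $\|x_0\|=1$, so $d(x_0,C)\le1$. We regard complex spaces as real spaces with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. This changes neither distances nor projections.

### 5.1 Two lines

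Let $C_1$ and $C_2=\dots=C_m$ be lines in $\mathbb R^2$ at angle $\theta$, where $\sin^2\theta=1/(k+1)$. Take $x_0\in C_2$. Then $x_k=(\cos\theta)^{2k}x_0$, and $(\cos\theta)^{2k}\ge1/e$. Hence

$$D(x_0)=\frac1{k+1},\qquad w_k\ge\frac1{e(k+1)}=\frac1e\sqrt{\frac{D(x_0)}{k+1}},\qquad D(x_k)\ge\frac1{e^2(k+1)}.$$

This proves the optimality claim in (c). It also proves the lower bounds in (b) for $m\le5$. From now on assume $m\ge6$.

### 5.2 Rotating by projections

The next lemma is an instance of the geometric (Pancharatnam) phase. Compare the description of numerical ranges of products of projections in [8].

**Lemma 6.** Let $r\ge3$, $\theta\in[0,2\pi]$ and $v=(1,0)\in\mathbb C^2$. There are complex lines $L_1,\dots,L_r$, with $L_r=\mathbb Cv$, such that

$$P_{L_r}\cdots P_{L_1}v=\rho e^{\mathrm i\theta}v,\qquad e^{-6\theta/r}\le\rho\le1 .$$

*Proof.* Put $\alpha=\pi/r$ and $\zeta=e^{2\mathrm i\alpha}$. Choose $p\in[0,1]$ so that $\mu=1-p+p\zeta$ has argument $\theta/r$. Define unit vectors

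$$v_l=\big(\sqrt{1-p},\ \sqrt p\,\zeta^{-l}\big),\qquad l=0,\dots,r,$$

and let $L_l=\mathbb Cv_l$. Then $v_r=v_0$ and $P_{L_l}v_{l-1}=\mu v_l$. So the product of the projections maps $v_0$ to $\mu^rv_0$.

The point $\mu$ lies on the chord from $1$ to $\zeta$. Hence $|\mu|\le1$ and

$$\frac1{|\mu|}=\frac{\cos(\alpha-\theta/r)}{\cos\alpha}\le1+\frac\theta r\tan\alpha\le e^{6\theta/r^2},$$

where we used $\tan(\pi/r)\le3\sqrt3/r$ for $r\ge3$. Thus $\rho=|\mu|^r$ satisfies the stated bounds. A unitary change of coordinates sends $v_0$ to $v$. ∎

Apply the lemma with $r=m$, $\theta=\min\{1,m/k\}$ and $x_0=v$. Then

$$w_k=\rho^k\,|1-\rho e^{\mathrm i\theta}|\ge e^{-6}\sin\theta\gtrsim\min\{1,m/k\}.$$

This is the lower bound on increments.

### 5.3 The lower bound of order $m^2/k$

We use about half of the subspaces to rotate many coordinates at different speeds. The coordinates drift out of phase and realign exactly at cycle $k$. The other subspaces act only on the aligned direction, so they remove little of the norm before that time.

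Set

$$q=\lfloor m/4\rfloor,\qquad r=m-2q\ge3,\qquad n=\min\{k,\lceil r/160\rceil\}.$$

Work in the orthogonal sum $V\oplus V'\oplus\mathbb Cu'$, where $V$ and $V'$ are copies of $\mathbb C^n$ and $\|u'\|=1$. Start at

$$x_0=u=n^{-1/2}(1,\dots,1)\in V,$$

and let $Q$ be the orthogonal projection onto $\mathbb Cu$.

**The first $r$ subspaces.** For $j=0,\dots,n-1$, put $\theta_j=2\pi j/k$. Apply Lemma 6 with angle $\theta_j$ in the plane spanned by the $j$th basis vectors of $V$ and $V'$, taking $v$ to be the basis vector of $V$. Let $C_l$ be the direct sum over $j$ of the resulting lines $L_l$.

Then $C_r=V$, and $P_{C_r}\cdots P_{C_1}$ acts on $V$ as $Z=\operatorname{diag}(\rho_je^{\mathrm i\theta_j})$. The unitary matrix $U=\operatorname{diag}(e^{\mathrm i\theta_j})$ satisfies

$$U^k=I,\qquad\|Z-U\|\le\frac{12\pi(n-1)}{rk}\le\frac1{4k}.\tag{12}$$

**The last $2q$ subspaces.** Define $\beta>0$ by $\beta^2=\min\{q^{-2},\,n/(16qk)\}$. For $l=1,\dots,2q$, put $\alpha_l=\beta\min\{l,2q-l\}\in[0,1]$ and

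$$C_{r+l}=(V\cap u^\perp)\oplus\mathbb C\,(u\cos\alpha_l+u'\sin\alpha_l).$$

Then $C_m=V$. Consecutive angles differ by $\beta$, so these $2q$ projections together act on $V$ as $I-\gamma Q$, where

$$0\le\gamma=1-(\cos\beta)^{2q}\le q\beta^2\le\frac n{16k}.$$

Thus $T=(I-\gamma Q)Z$ on $V$.

**Realignment at cycle $k$.** Let $\widetilde T=(I-\gamma Q)U$. Both $T$ and $\widetilde T$ are contractions on $V$, so (12) gives $\|T^ku-\widetilde T^ku\|\le1/4$.

Put $\delta_t=\widetilde T^tu-U^tu$. Then $\delta_0=0$ and

$$\delta_{t+1}=(I-Q)U\delta_t+\big[(1-\gamma)QU\delta_t-\gamma QU^{t+1}u\big].$$

The two summands are orthogonal. Applying convexity of the squared norm to the bracket gives

$$\|\delta_{t+1}\|^2\le\|\delta_t\|^2+\gamma\|QU^{t+1}u\|^2 .$$

Since $n\le k$, orthogonality of the characters of $\mathbb Z/k\mathbb Z$ yields

$$\sum_{t=1}^k\|QU^tu\|^2=\sum_{t=1}^k\Big|\frac1n\sum_{j=0}^{n-1}e^{2\pi\mathrm ijt/k}\Big|^2=\frac kn .$$

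Hence $\|\delta_k\|^2\le\gamma k/n\le1/16$. As $U^ku=u$, we obtain $\|x_k-u\|\le1/2$, and so $\|Qx_k\|\ge1/2$.

**Conclusion.** For $1\le l\le q$,

$$d(x_k,C_{r+l})=\|Qx_k\|\sin\alpha_l\ge\frac{l\beta}4 .$$

Therefore

$$\frac{D(x_k)}m\ge\frac{q^3\beta^2}{48m}=\frac q{48m}\min\Big\{1,\frac{qn}{16k}\Big\}.$$

Since $q\ge m/8$ and $n\ge\min\{k,m/320\}$, the right side is $\gtrsim\min\{1,m^2/k\}$. The real dimension is $4n+2=O(m)$. This completes the proof of Theorem 1. ∎

To read this example as continual regression, take the data matrices $I-P_{C_i}$, which have norm at most one. The loss on task $i$ is then $d(x_k,C_i)^2$. So the upper bound of [8] has the optimal order.

## 6. Proof of Theorem 3

Put $\tau=\eta m$ and $E(x)=2\tau\,(F(x)-F(x^*))\ge0$. Write one cycle as $x=x^0,x^1,\dots,x^m=x^+$. The one-cycle inequalities (13) and (14) below are standard [14, 18]. We include their proofs for completeness.

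### 6.1 Smooth components

Let $y_i=x^{i-1}$ for the gradient method and $y_i=x^i$ for the proximal method. Put $g_i=\nabla f_i(y_i)$ and $g_i^*=\nabla f_i(x^*)$. In both cases $x^i=x^{i-1}-\eta g_i$.

Smoothness and convexity give

$$f_i(x^+)\le f_i(y_i)+\langle g_i,x^+-y_i\rangle+\tfrac L2\|x^+-y_i\|^2,$$

$$f_i(x^*)\ge f_i(y_i)+\langle g_i,x^*-y_i\rangle+\tfrac1{2L}\|g_i-g_i^*\|^2 .$$

The vector $y_i-x^+$ equals $\eta\sum_{j\ge i}g_j$ or $\eta\sum_{j>i}g_j$. In either case,

$$\frac L2\sum_i\|x^+-y_i\|^2\le L\eta^2m^2\sum_i\|g_i-g_i^*\|^2+L\eta^2m\nu .$$

Subtract the two function inequalities, sum over $i$, and use $L\eta^2m^2\le1/(2L)$. With $\varepsilon=2\tau L\eta^2\nu$, this gives

$$E(x^+)\le2\langle x-x^+,x^+-x^*\rangle+\varepsilon\le\|x-x^*\|^2-\|x^+-x^*\|^2+\varepsilon .\tag{13}$$

Since $E\ge0$, it follows that $\|x_h-x^*\|\le R+\sqrt{\varepsilon h}$. So Theorem 2 applies with $a=2R$ and $b=\sqrt\varepsilon$.

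Each $T_i$ is an $\eta L$-step. For the proximal method this holds because $I-T_i=\eta\nabla f_i\circ T_i$ and $T_i$ is nonexpansive. Thus $\kappa\le3$, and

$$w_k\lesssim\frac{R+\sqrt{\varepsilon k}}k .$$

By (13) and (11), for $k\ge1$,

$$E(x_{k+1})\le2\|x_k-x^*\|\,w_k+\varepsilon\lesssim\frac{R^2}k+\varepsilon .$$

Also $E(x_1)\le R^2+\varepsilon$ by (13). Dividing by $2\tau$ proves (a).

### 6.2 Lipschitz components

We have $(x^{i-1}-x^i)/\eta\in\partial f_i(x^i)$. Hence $\|x^i-x^{i-1}\|\le\eta B$, and for every $z$,

$$2\eta\big(f_i(x^i)-f_i(z)\big)\le\|x^{i-1}-z\|^2-\|x^i-z\|^2 .$$

Moreover $f_i(x^+)\le f_i(x^i)+(m-i)\eta B^2$. Summing over $i$ and setting $\varepsilon=\tau^2B^2$, we get

$$E(x^+)-E(z)\le\|x-z\|^2-\|x^+-z\|^2+\varepsilon\qquad\text{for all }z\in X.\tag{14}$$

Taking $z=x^*$ shows, as before, that Theorem 2 applies with $a=2R$ and $b=\sqrt\varepsilon$. Now $\kappa=m+2$, so

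$$w_k^2\lesssim\frac{m^2}k\Big(\frac{R^2}k+\varepsilon\Big).\tag{15}$$

We next use convex-combination reference points as in [15], but we aim them slightly beyond the horizon. Fix $k\ge1$, and put $s=k/m^2$ and $n_t=s+k-t$. Define $z_0=x^*$ and, for $0\le t<k$,

$$z_{t+1}=\Big(1-\frac1{n_t}\Big)z_t+\frac1{n_t}x_{t+1}.$$

Consider the potential

$$\Phi_t=E(z_t)+\frac{\|x_t-z_t\|^2}{n_t}.$$

We have

$$\frac{\|x_{t+1}-z_{t+1}\|^2}{n_{t+1}}=\frac{n_t-1}{n_t^2}\|x_{t+1}-z_t\|^2\le\frac{\|x_{t+1}-z_t\|^2}{n_t}.$$

By convexity of $E$ and by (14) with $z=z_t$,

$$\Phi_{t+1}\le E(z_t)+\frac{E(x_{t+1})-E(z_t)+\|x_{t+1}-z_t\|^2}{n_t}\le\Phi_t+\frac\varepsilon{n_t}.$$

Consequently,

$$\Phi_k\le\frac{R^2}{k+s}+\varepsilon\sum_{j=1}^k\frac1{s+j}\le\frac{R^2}k+\varepsilon\log(1+m^2).$$

Finally, apply (14) and (11) with $z=z_k$, and recall that $n_k=s$:

$$E(x_{k+1})\le E(z_k)+2\|x_k-z_k\|\,w_k+\varepsilon\le\Phi_k+s\,w_k^2+\varepsilon .$$

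By (15), the right side is $\lesssim R^2/k+\varepsilon\log(2m)$. Also $E(x_1)\le R^2+\varepsilon$. Dividing by $2\tau$ proves (b). ∎

## 7. Concluding remarks

Summing (10) shows that the *best* of the first $k$ iterates satisfies $\max_i d(x_j,C_i)^2\le mR^2/k$. For $k\ge m^2$, Theorem 1 shows that the worst-case last iterate exceeds this guarantee by a factor of order exactly $m$. There is no loss that grows with $k$.

The numerical constants above have not been optimized. I do not know whether the factor $\log(2m)$ in Theorem 3(b) is necessary. The proofs require the same order in every cycle, so they do not cover random reshuffling.
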